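\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\title{Graphings with only the unavoidable circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
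Kun and T\'oth constructed $d$-regular treeings whose $L^2$ circulations form a space of any prescribed finite dimension. We prove a general form of their theorem. For $1\le p<\infty$, every unimodular random network of finite expected degree is realized by a graphing whose $L^p$ circulations are generated by the cycles and by the circulations that every realization has. As applications, we obtain
\begin{enumerate}
\item $d$-regular treeings with exactly $k$ linearly independent $L^1$ circulations, which is impossible in $L^p$ for $p<1$;
\item for every finitely generated group, a free ergodic action whose circulations are generated by the cycles and the generators;
\item a free ergodic action of the free group $\F_d$ without a measurable perfect matching.
\end{enumerate}
The second answers a question of Kun and T\'oth, and the third a question of Thornton.
\end{abstract}

\tableofcontents

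\section{Introduction}\label{sec:intro}

A basic problem of measurable combinatorics is to decide which theorems about finite graphs hold in \emph{graphings}, that is, in probability measure preserving (pmp) Borel graphs; see \cite{Lov12} for background. Hall's theorem is the best studied case. Laczkovich \cite{Lac88} showed that it fails for $2$-regular graphings. Positive results are known for Bernoulli shifts of nonamenable groups (Lyons and Nazarov \cite{LN11}), for hyperfinite graphings (Bowen, Kun and Sabok \cite{BKS21}), and for unbalanced bipartite graphs (Bernshteyn, Bowen and Weilacher \cite{BBW26}).

The strongest negative results come from \emph{circulations}, the antisymmetric edge functions that sum to zero at every vertex. Their measurable theory is due to Lov\'asz \cite{Lov21}. Kun \cite{Kun21} built measurably bipartite $d$-regular \emph{treeings} (acyclic graphings) with no nonzero integrable circulation, and hence with no measurable perfect matching. Kun and T\'oth \cite[Theorem 1.1]{KT25} then built, for all $d\ge3$ and $k$, a $d$-regular treeing whose $L^2$ circulations form a $k$-dimensional space. Both constructions are inverse limits of finite graphs, and both rewire edges in a way that depends on the limit being a tree.

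We show that the phenomenon requires neither regularity nor acyclicity. A graphing with Borel marks \emph{realizes} a unimodular random network $\mu$ if the marked component of a random vertex, rooted at that vertex, has law $\mu$. Two kinds of circulations are present in every realization. Those of the first kind are supported on finite cycles, and they span the \emph{cycle space}. Those of the second kind can be read off from the network. We call an edge function \emph{forced} if its value at an edge is a Borel function of the isomorphism type of the marked component with that edge distinguished. Our main result says that everything else can be avoided.

\begin{theorem}\label{thm:main}
Let $\mu$ be a unimodular random network of finite expected degree, and let $1\le p<\infty$. Then $\mu$ is realized by a graphing $\mcG$ in which every $L^p$ circulation is the sum of a forced circulation and an element of the $L^p$-closure of the cycle space. If $\mu$ is ergodic, then $\mcG$ can be chosen ergodic.
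\end{theorem}

In fact a Baire generic random labeling of $\mu$ gives such a realization (Theorem~\ref{thm:generic}). Applied to trees, this strengthens the main theorem of \cite{KT25} from $L^2$ to $L^1$. It also allows the surviving circulations to be those of an arbitrary graphing.

\begin{theorem}\label{thm:k}
\begin{enumerate}
\item[(a)] For all $d\ge3$ and $k\ge0$ there is an ergodic $d$-regular treeing whose integrable circulations form a space of dimension exactly $k$. All of them are bounded.
\item[(b)] Every graphing $\mcH$ of finite average degree is covered by a treeing whose integrable circulations are exactly the lifts of those of $\mcH$.
\end{enumerate}
\end{theorem}

The exponent $1$ is optimal.

\begin{theorem}\label{thm:sharp}
In every treeing with all degrees at least $3$, the circulations that belong to $L^p$ for all $0<p<1$ form an infinite dimensional space.
\end{theorem}

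Kun and T\'oth \cite[Question 5.2]{KT25} asked which groups have a finite generating set and a free pmp action whose $L^2$ circulations are generated by the cycles and the generators. They obtained such actions for $\F_d$ and $(\Z/2\Z)^{*d}$. The answer is that all finitely generated groups do, with any generating set.

\begin{theorem}\label{thm:groups}
Let $\Gamma$ be a group with a finite symmetric generating set $S\not\ni1$, and let $1\le p<\infty$. There is a free ergodic pmp action of $\Gamma$ such that every $L^p$ circulation of its Schreier graphing lies in the closed span of the cycle space and the circulations corresponding to the generators.
\end{theorem}

We prove Theorem~\ref{thm:main} also for \emph{symmetric} edge functions with zero vertex sums. These detect matchings even when there is no measurable bipartition. This lets us answer a question of Thornton \cite[Question 5.1]{KT25}.

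\begin{theorem}\label{thm:thornton}
For every $d\ge1$ there is a free ergodic pmp action of $\F_d$ whose Schreier graphing has no measurable perfect matching. Moreover, every measurable regular spanning subgraph consists of all the edges belonging to some subset of the $d$ generators.
\end{theorem}

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} fixes the terminology. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:k}, \ref{thm:groups} and \ref{thm:thornton} are derived from it in Section~\ref{sec:applications}. Section~\ref{sec:sharp} shows that the range $1\le p<\infty$ cannot be extended at either end. Section~\ref{sec:further} discusses higher dimensions and two open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Networks and graphings}

Graphs are simple and locally finite, and $E(G)$ contains both orientations of each edge. A \emph{network} is a connected graph whose vertices and directed edges carry marks in $K=\{0,1\}^{\N}$. Marks in any standard Borel space can be coded in this way. A \emph{vertex function} is a Borel function of the isomorphism class of $(G,x)$, where $x\in V(G)$. An \emph{edge function} is a Borel function of the class of $(G,x,y)$, where $(x,y)\in E(G)$. We usually omit $G$ from the notation.

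Let $\nu$ be a probability measure on rooted networks $(G,o)$ with finite expected degree at the root. Its \emph{edge measure} $\eta=\eta_\nu$ is the finite measure given by
\[
\int f\,d\eta=\int\sum_{y\sim o}f(o,y)\,d\nu .
\]
Norms and the pairing $\langle\cdot,\cdot\rangle$ of edge functions refer to $\eta$. The measure $\nu$ is \emph{unimodular} if $\eta$ is invariant under reversing the edge. We use the following facts from Aldous and Lyons \cite[Sections 2 and 4]{AL07}.
\begin{itemize}
\item Unimodularity is equivalent to the \emph{mass transport principle}: $\int\sum_xF(o,x)\,d\nu=\int\sum_xF(x,o)\,d\nu$ for all nonnegative Borel functions $F$ of doubly rooted networks.
\item In a unimodular network, a property that holds almost surely at the root holds almost surely at all vertices.
\item A unimodular measure is \emph{ergodic}, meaning that events invariant under moving the root are trivial, if and only if it is an extreme point of the set of unimodular measures.
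\end{itemize}

A \emph{graphing} is a Borel graph on a standard probability space $(X,\lambda)$ whose edge measure, defined by the same formula, is invariant under reversal. Marking every vertex with its own name turns a graphing into a unimodular network with the same vertex and edge functions. So the definitions below apply to graphings too. Null sets are ignored throughout.

\subsection{Circulations and cycles}

Fix a sign $\sigma\in\{1,-1\}$. A \emph{form} is an edge function with $f(y,x)=-\sigma f(x,y)$. For a form $f$ and a vertex function $h$ put
\[
\partial f(x)=\sum_{y\sim x}f(x,y),\qquad \nabla h(x,y)=h(x)-\sigma h(y).
\]
Note that $\nabla h$ is a form. A \emph{$\sigma$-circulation} is a form with $\partial f=0$. The case $\sigma=1$ gives ordinary circulations, and $\sigma=-1$ gives symmetric weightings with zero vertex sums. If $f$ is an integrable form and $h$ is bounded, then invariance under reversal gives
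\begin{equation}\label{eq:parts}
\langle f,\nabla h\rangle=2\int h\,\partial f\,d\nu .
\end{equation}
In particular, circulations are orthogonal to gradients, as in \cite{Lov21}.

A \emph{circuit} is a closed walk $C=(x_0,\dots,x_\ell)$ with $\sigma^\ell=1$. It carries the finitely supported $\sigma$-circulation
\[
\chi_C=\sum_{i<\ell}\sigma^i\big(\mathbf 1_{(x_i,x_{i+1})}-\sigma\mathbf 1_{(x_{i+1},x_i)}\big).
\]
A \emph{weight} is a bounded Borel function $w$ of a network with a distinguished circuit, with the following restriction on its support: for some $r$, it vanishes unless the circuit has length at most $r$ and all its vertices have degree at most $r$. The bounded $\sigma$-circulations
\[
z_w=\sum_Cw(C)\chi_C
\]
form the \emph{cycle space}. In a graphing, the support of $w$ splits into finitely many Borel families of vertex-disjoint circuits, since a Borel graph of bounded degree has a finite Borel coloring \cite{KST99}. So for $\sigma=1$ the closure of the cycle space is the closed span of the unit flows around Borel families of disjoint cycles. On a tree the cycle space is zero for both signs, because the support of a nonzero $\chi_C$ would have a leaf.

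\begin{lemma}\label{lem:closed}
Let $c$ be an integrable form orthogonal to the cycle space. Then almost surely there is a function $H\colon V(G)\to\R$ with $H(x)-\sigma H(y)=c(x,y)$ on all edges.
\end{lemma}

The function $H$ need not be a vertex function in the above sense: it may depend on a choice of root.

\begin{proof}
For a walk $P=(x_0,\dots,x_\ell)$ let $c(P)=\sum_{i<\ell}\sigma^ic(x_i,x_{i+1})$. Mass transport gives
\[
0=\langle z_w,c\rangle=2\int\sum_{C:\,x_0=o}w(C)\,c(C)\,d\nu .
\]
Taking $w(C)=\sgn c(C)$ on the circuits allowed by $r$, for every $r$, shows that almost surely $c(C)=0$ for all circuits. Hence $c(P)=c(P')$ whenever $P$ and $P'$ have the same first vertex, the same last vertex, and $\sigma^{|P|}=\sigma^{|P'|}$.

If $\sigma=1$ or $G$ is bipartite, let $H(x)=c(P)$ for any walk $P$ from $x$ to $o$. Prepending an edge gives $H(x)=c(x,y)+\sigma H(y)$. Otherwise let $H(x)=c(P)/2$ for any odd closed walk $P$ at $x$. Conjugating an odd closed walk at $y$ by the edge $(x,y)$ gives $2H(x)=2c(x,y)-2H(y)$.
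\end{proof}

\subsection{Random labelings}\label{subsec:labelings}

Fix a unimodular measure $\mu$ of finite expected degree. A \emph{labeling} of a network $G$ is a map $\xi\colon V(G)\to K$, which we treat as an additional mark. Let $\mcL$ be the set of unimodular measures on rooted labeled networks that project to $\mu$ when the labels are forgotten. A function of labeled networks is \emph{forced} if it does not depend on the labels.

A \emph{rule} assigns a probability measure $\nu_G$ on $K^{V(G)}$ to $\mu$-almost every network $G$. It must be Borel, respect isomorphisms, and make no reference to a root. The next lemma is essentially known (compare the equivariant processes of \cite{BHK21}). We include the proof.

\begin{lemma}\label{lem:rule}
A measure $\nu$ belongs to $\mcL$ if and only if it is the law of $(G,o,\xi)$, where $(G,o)$ has law $\mu$ and $\xi$ is drawn from $\nu_G$ for some rule.
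\end{lemma}

\begin{proof}
Given a rule, write $\bar f$ for the average of a function $f$ over $\xi\sim\nu_G$. Then $\int f\,d\eta_\nu=\int\bar f\,d\eta_\mu$, and averaging commutes with reversal. So $\nu$ is unimodular.

Conversely, let $\nu\in\mcL$. Its conditional law given $(G,o)$ is a measure on $K^{V(G)}/\Aut(G,o)$. The group $\Aut(G,o)$ is compact, so this law lifts to a unique invariant measure $\nu_{G,o}$ on $K^{V(G)}$. The conditional law of $\eta_\nu$ given $(G,o,y)$ is the image of $\nu_{G,o}$ in $K^{V(G)}/\Aut(G,o,y)$. By invariance under reversal it is also the image of $\nu_{G,y}$. Both measures are invariant under the compact group $\Aut(G,o,y)$, so they are equal. Thus almost surely $\nu_{G,x}=\nu_{G,y}$ for all edges $(x,y)$. As $G$ is connected, $\nu_{G,x}$ does not depend on $x$.
\end{proof}

We keep the notation $\bar f$. The map $f\mapsto\bar f$ is the conditional expectation onto the forced functions. Since $\nu_G$ does not depend on a root, this map takes forms to forms, and
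\begin{equation}\label{eq:bar}
\partial\bar f=\overline{\partial f},\qquad \overline{z_w}=z_{\bar w}.
\end{equation}

Consider a labeled network with a distinguished vertex, edge or circuit. Its \emph{$r$-type} is the isomorphism class of the part within distance $r$ of the distinguished vertices, with all marks and labels cut to their first $r$ digits. There are countably many types, and they form a clopen basis of the Polish topology of local convergence. A function is \emph{local} if it is bounded and depends only on the $r$-type, for some $r$. We need three standard facts.
\begin{itemize}
\item[(L1)] For each $\nu\in\mcL$, every bounded vertex function, form, forced form or weight is an almost everywhere limit of uniformly bounded local functions of the same kind. This is martingale convergence with respect to the types.
\item[(L2)] Give $\mcL$ the weak topology. Then $\nu\mapsto\int f\,d\eta_\nu$ is continuous for every local edge function $f$. Indeed, $\sum_{y\sim o}f(o,y)$ is continuous and is bounded by a multiple of $\deg(o)$, whose law is fixed and has finite mean.
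\item[(L3)] $\mcL$ is a nonempty Polish space. It contains the iid labeling. It is closed in the space of probability measures, because invariance under reversal can be tested on local functions.
\end{itemize}

Call $\nu\in\mcL$ \emph{injective} if $\xi$ is almost surely injective. Such a $\nu$ defines a graphing in the usual way \cite{AL07,Lov12}. Its vertices are the rooted injectively labeled networks, and two are adjacent if one arises from the other by moving the root to a neighbor. The component of $(G,o,\xi)$ is a copy of $G$. So this graphing realizes $\mu$, and it has the same circulations, forced functions and cycle space as $\nu$.

\section{Generic realizations}\label{sec:main}

\subsection{Strategy}

As in \cite{Kun21,KT25}, we eliminate a circulation by producing a gradient that correlates with it. We also take from these papers the idea of obtaining the potential from a height function. The difficulty is that the height is unbounded. In \cite{Kun21,KT25} it is cut off, and the graph is then repaired near the cut. We leave the graph unchanged and modify only the labels, as follows.
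\begin{enumerate}
\item Suppose that a form $f$ is far from the span of the cycles and the forced forms. By the Hahn--Banach theorem it correlates with a form $c$ that has a height function $H$ and satisfies $\bar c=0$.
\item We wrap $H$ around a long circle with a random shift, and compose it with a triangle wave. The result is a bounded potential. Its gradient is $c$ on one half of the circle and $-c$ on the other.
\item The contributions of the two halves would cancel. So on the second half we replace the labels by an independent copy. There the correlation vanishes, because $\bar c=0$.
\end{enumerate}
Step 3 is the main new idea. It hardly changes the local statistics, so the Baire category theorem can take the place of an inverse limit. The randomly shifted height in Step 2 is a standard skew product; see \cite{Nac26} for a recent use in unimodular networks. Studying generic properties in a space of invariant measures is also classical, see for example \cite{GK98}.

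\subsection{Glossary}

The measure $\mu$, the sign $\sigma$ and the exponent $1\le p<\infty$ are fixed, and $q\in(1,\infty]$ is the conjugate exponent. For $\nu\in\mcL$ and a form $f\in L^p(\eta_\nu)$ we use two quantities.
\begin{itemize}
\item $D(f,\nu)$ is the infimum of $\|f-z_w-b\|_p$ over all weights $w$ and bounded forced forms $b$.
\item $W(f,\nu)$ is the supremum of $\langle f,\nabla h\rangle$ over all bounded vertex functions $h$ with $\|\nabla h\|_q\le1$.
\end{itemize}
Both are $1$-Lipschitz in $f\in L^p(\eta_\nu)$ and vanish at $f=0$. By \eqref{eq:parts}, $W$ vanishes on $\sigma$-circulations. Our goal is the following.

\begin{theorem}\label{thm:generic}
A comeager set of measures $\nu\in\mcL$ are injective and satisfy
\begin{equation}\label{eq:main}
D(f,\nu)\le 2\,W(f,\nu)\qquad\text{for every form }f\in L^p(\eta_\nu).
\end{equation}
\end{theorem}

\subsection{Construction}

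\begin{lemma}[Splicing lemma]\label{lem:splice}
For every $\nu\in\mcL$ and every local form $f$ there is a sequence $\nu_n\to\nu$ in $\mcL$ with
\[
\liminf_{n\to\infty}W(f,\nu_n)\ge\tfrac12D(f,\nu).
\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there is $c\in L^q(\eta_\nu)$ with $\|c\|_q\le1$ and $\langle f,c\rangle=D(f,\nu)$ that is orthogonal to the cycle space and to all bounded forced forms. Replacing $c(x,y)$ by $\frac12\big(c(x,y)-\sigma c(y,x)\big)$, we may assume that $c$ is a form. Testing against the forced form $\sgn\bar c$ shows that $\bar c=0$.

\medskip\noindent\textbf{The height.}
Sample $(G,o)$ from $\mu$. Given $G$, sample independent labelings $\xi$ and $\xi'$ from the rule $\nu_G$ of Lemma~\ref{lem:rule}. We write $c_\xi$, $f_\xi$ and so on to indicate the labeling at which a function is evaluated. Let $H$ be the function constructed in Lemma~\ref{lem:closed}, so that $H(x)-\sigma H(y)=c_\xi(x,y)$.

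Let $\mathbb T=\R/4\Z$, and let $I\subset\mathbb T$ be the arc $[-1,1]$. Consider the compact group
\[
\Lambda_G=\{\kappa\colon V(G)\to\mathbb T\ :\ \kappa(x)=\sigma\kappa(y)\text{ for all }(x,y)\in E(G)\}.
\]
Draw $\kappa$ from its Haar measure, independently of $\xi$ and $\xi'$. Then $\kappa(x)=\pm\kappa(o)$ for all $x$. If $\sigma=1$ or $G$ is bipartite, then $\kappa(o)$ is uniform on $\mathbb T$. Otherwise it is uniform on $\{0,2\}$. In both cases $\kappa(o)\ne\pm1$ almost surely, and the event
\[
A=\{\kappa(o)\in I\}
\]
has conditional probability $1/2$ given $(G,o,\xi,\xi')$. Since $I=-I$, almost surely all values of $\kappa$ lie in the interior of $I$ if $A$ occurs, and all lie outside $I$ otherwise.

Put $\Theta_n=\kappa+H/n \pmod 4$. Given $(G,\xi,\xi')$, this is a uniformly random element of the set of solutions of
\begin{equation}\label{eq:theta}
\Theta_n(x)-\sigma\Theta_n(y)=c_\xi(x,y)/n \pmod 4,\qquad (x,y)\in E(G),
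\end{equation}
which is a coset of $\Lambda_G$. In particular, its conditional law does not depend on the root.

\medskip\noindent\textbf{The new labels.}
Fix a Borel injection $\iota\colon\mathbb T\to K$. Define a labeling $\zeta_n$ as follows. The first $n$ digits of $\zeta_n(x)$ are those of $\xi(x)$ if $\Theta_n(x)\in I$, and those of $\xi'(x)$ otherwise. The remaining digits spell $\iota(\Theta_n(x))$. The conditional law of $\zeta_n$ given $G$ is a rule. By Lemma~\ref{lem:rule}, the law $\nu_n$ of $(G,o,\zeta_n)$ belongs to $\mcL$.

At every vertex we have $\Theta_n\to\kappa$. Hence, almost surely, $\zeta_n\to\xi$ pointwise on the event $A$, and $\zeta_n\to\xi'$ pointwise on its complement. Both labelings have law $\nu$, and $A$ is independent of $(G,o,\xi,\xi')$. Therefore $\nu_n\to\nu$.

\medskip\noindent\textbf{The potential.}
Define $\tau\colon\mathbb T\to[-1,1]$ by $\tau(t)=t$ on $[-1,1]$ and $\tau(t)=2-t$ on $[1,3]$. This function is odd and $1$-Lipschitz. Put $h_n(x)=n\,\tau(\Theta_n(x))$. It is a bounded Borel function of the label $\zeta_n(x)$, so it is a vertex function for $\nu_n$. As $\tau$ is odd,
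\[
\nabla h_n(x,y)=n\big(\tau(\Theta_n(x))-\tau(\sigma\Theta_n(y))\big).
\]
By \eqref{eq:theta} we get $|\nabla h_n|\le|c_\xi|$, so $\|\nabla h_n\|_{L^q(\eta_{\nu_n})}\le1$.

Both $\Theta_n(x)$ and $\sigma\Theta_n(y)$ tend to $\kappa(x)$. Near that point $\tau$ is affine, with slope $1$ on the event $A$ and slope $-1$ on its complement. So for each edge and all large $n$,
\[
f_{\zeta_n}\nabla h_n=
\begin{cases}
f_\xi\,c_\xi&\text{if $A$ occurs},\\
-f_{\xi'}\,c_\xi&\text{otherwise}.
\end{cases}
\]
The sum of the left side over the edges at the root is dominated by the integrable variable $(\sup|f|)\sum_{y\sim o}|c_\xi(o,y)|$. By dominated convergence and the conditional independence of $\xi$ and $\xi'$,
\[
W(f,\nu_n)\ge\int f\,\nabla h_n\,d\eta_{\nu_n}\longrightarrow
\tfrac12\langle f,c\rangle-\tfrac12\langle\bar f,\bar c\rangle=\tfrac12D(f,\nu).\qedhere
\]
\end{proof}

\subsection{Eliminating the avoidable circulations}

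\begin{lemma}\label{lem:semi}
For a local form $f$, the function $D(f,\cdot)$ is upper semicontinuous on $\mcL$, and $W(f,\cdot)$ is lower semicontinuous.
\end{lemma}

\begin{proof}
By (L1) and bounded convergence, the infimum defining $D$ may be restricted to local $w$ and $b$. For these, $|f-z_w-b|^p$ is local, so $\|f-z_w-b\|_p$ is continuous in $\nu$ by (L2). An infimum of continuous functions is upper semicontinuous.

Now suppose that $W(f,\nu)>t$. Choose $h$ and an integer $M$ with $|h|\le M$, $\|\nabla h\|_q<1$ and $\langle f,\nabla h\rangle>t$. By (L1) there are local $g_n$ with $|g_n|\le M$ that almost surely converge to $h$ at every vertex.

If $q<\infty$, then $\|\nabla g_n\|_q<1$ and $\langle f,\nabla g_n\rangle>t$ for large $n$. By (L2) both inequalities persist in a neighborhood of $\nu$.

If $q=\infty$, we first truncate $g_n$. Call an edge \emph{bad} if $|\nabla g_n|>1$ on it. Let $\rho_n(x)$ be the minimum of $M$ and the distance from $x$ to the set of endpoints of bad edges. Let $h_n$ be the median of $-\rho_n$, $g_n$ and $\rho_n$. This is a local function, and it vanishes at both ends of a bad edge. The median is odd and $1$-Lipschitz for the maximum norm, so on any other edge
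\[
|\nabla h_n(x,y)|\le\max\big(|\nabla g_n(x,y)|,\ |\rho_n(x)-\rho_n(y)|\big)\le1 .
\]
Thus $|\nabla h_n|\le1$ on \emph{every} labeled network.

Since $\|\nabla h\|_\infty<1$, $\nu$-almost surely each ball meets no bad edge once $n$ is large. Hence $h_n\to h$ at every vertex, and $\langle f,\nabla h_n\rangle>t$ for large $n$. By (L2) this persists in a neighborhood of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For each $r$, the event that another vertex within distance $r$ of $o$ has the same label as $o$ is closed. So the injective measures form a $G_\delta$ subset of $\mcL$. This subset is dense: keep the first $n$ digits of every label, replace the others by independent fair bits, and let $n\to\infty$.

Let $\mathcal F$ be the set of forms that, for some $r$, depend only on the $r$-type, take rational values, and vanish on all but finitely many $r$-types. This set is countable. By (L1) it is dense among the forms in $L^p(\eta_\nu)$, for every $\nu\in\mcL$. For $f\in\mathcal F$ and $m\ge1$ let
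\[
U_{f,m}=\{\nu\in\mcL:\ D(f,\nu)<2W(f,\nu)+1/m\}.
\]
This set is open by Lemma~\ref{lem:semi}. It is also dense. Indeed, given $\nu$, the sequence $\nu_n\to\nu$ of Lemma~\ref{lem:splice} satisfies
\[
\limsup_nD(f,\nu_n)\le D(f,\nu)\le2\liminf_nW(f,\nu_n),
\]
so $\nu_n\in U_{f,m}$ for large $n$. On the intersection of all the sets $U_{f,m}$, the inequality in \eqref{eq:main} holds for all $f\in\mathcal F$. By continuity it holds for all forms in $L^p(\eta_\nu)$.
\end{proof}

\begin{lemma}\label{lem:ergodic}
Suppose that $\mu$ is ergodic, and that $\nu\in\mcL$ is injective and satisfies \eqref{eq:main}. Then almost every ergodic component of $\nu$ belongs to $\mcL$, is injective and satisfies \eqref{eq:main}.
\end{lemma}

\begin{proof}
Let $\nu=\int\nu_\omega\,d\omega$ be the ergodic decomposition of the graphing of $\nu$ \cite[Section 3]{KM04}. Here $\omega$ is a Borel function that is constant on components, and the $\nu_\omega$ are ergodic unimodular measures concentrated on its fibers. Almost all of them are injective. Their unlabeled projections average to the extreme point $\mu$, so almost all of them belong to $\mcL$.

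Fix $f\in\mathcal F$ and a Borel set $B$ of values of $\omega$, and put $f_B=f\mathbf 1_{\{\omega\in B\}}$. For every weight $w$ and bounded forced form $b$,
\[
\|f_B-z_w-b\|_p^p\ge\int_B\|f-z_w-b\|^p_{L^p(\eta_{\nu_\omega})}\,d\omega\ge\int_BD(f,\nu_\omega)^p\,d\omega .
\]
For every bounded $h$ with $\|\nabla h\|_q\le1$, H\"older's inequality gives
\[
\langle f_B,\nabla h\rangle\le\int_BW(f,\nu_\omega)\,\|\nabla h\|_{L^q(\eta_{\nu_\omega})}\,d\omega\le\Big(\int_BW(f,\nu_\omega)^p\,d\omega\Big)^{1/p}.
\]
Applying \eqref{eq:main} to $f_B$, we obtain $\int_BD(f,\nu_\omega)^p\,d\omega\le2^p\int_BW(f,\nu_\omega)^p\,d\omega$. Since $B$ is arbitrary, $D(f,\nu_\omega)\le2W(f,\nu_\omega)$ for almost every $\omega$. The lemma follows because $\mathcal F$ is countable and dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the statement for $\sigma$-circulations, with either sign. By Theorem~\ref{thm:generic} and (L3) there is an injective $\nu\in\mcL$ satisfying \eqref{eq:main}. If $\mu$ is ergodic, we take $\nu$ ergodic by Lemma~\ref{lem:ergodic}. Let $\mcG$ be the graphing of $\nu$.

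Let $\gamma$ be a $\sigma$-circulation in $L^p$. Then $W(\gamma,\nu)=0$, so $D(\gamma,\nu)=0$. Thus $z_{w_n}+b_n\to\gamma$ in $L^p$ for some weights $w_n$ and forced forms $b_n$. By \eqref{eq:bar}, $\bar\gamma$ is a forced $\sigma$-circulation, and
\[
\gamma-\bar\gamma=\lim_n\big(z_{w_n}+b_n-z_{\bar w_n}-b_n\big)=\lim_nz_{w_n-\bar w_n}
\]
lies in the closure of the cycle space.
\end{proof}

\begin{remark}\label{rem:both}
A countable intersection of comeager sets is comeager, and Lemma~\ref{lem:ergodic} discards only a null set of components. So a single graphing $\mcG$ works for both signs and for any countable set of exponents.
\end{remark}

\section{Applications}\label{sec:applications}

For trees the cycle space disappears, and Theorem~\ref{thm:main} takes the following form.

\begin{corollary}\label{cor:trees}
Let $\mu$ be a unimodular random marked tree of finite expected degree. Then $\mu$ is realized by a treeing $\mcT$, ergodic if $\mu$ is, with the following property. If $f$ is an integrable symmetric or antisymmetric edge function and $\partial f$ is forced, then $f$ is forced.
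\end{corollary}

\begin{proof}
Take the graphing constructed above, for $p=1$ and both signs. If $\partial f$ is forced, then $f-\bar f$ is a $\sigma$-circulation by \eqref{eq:bar}. Hence $f-\bar f$ is forced, and so is $f$.
\end{proof}

In particular, \emph{every} realization of $\mu$ has a measurable perfect matching if and only if there is a forced perfect matching. The same holds for subgraphs with prescribed degrees and for orientations with prescribed outdegrees.

\subsection{Schreier graphings}\label{subsec:schreier}

Let $\Gamma$ have a finite symmetric generating set $S\not\ni1$, and let it act on the right on a standard probability space $Y$, preserving the measure. The action need not be free. Pick $y\in Y$ at random. In the Cayley graph rooted at $1$, mark the edge $(g,gs)$ with $s$ and the vertex $g$ with $yg$. Let $\mu_Y$ be the law of this network.

The isomorphism classes of directed edges are the pairs $(y,s)$, and reversal is the map $(y,s)\mapsto(ys,s^{-1})$. So $\mu_Y$ is unimodular, and it is ergodic if the action on $Y$ is. Any realization of $\mu_Y$ is the Schreier graphing of a free pmp action of $\Gamma$. Its forced edge functions are the functions of $(y,s)$.

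\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $Y$ be a single point, and apply Theorem~\ref{thm:main} to $\mu_Y$. A forced circulation is a function $b\colon S\to\R$ with $b(s^{-1})=-b(s)$. These functions are spanned by the $\mathbf 1_s-\mathbf 1_{s^{-1}}$, which are the circulations corresponding to the generators.
\end{proof}

\begin{remark}
For $p=2$, a $1$-cocycle with values in the mean zero space $L^2_0(X)$ gives a form that is orthogonal to the cycles and to the forced forms. In the action just constructed it is orthogonal to all circulations, so by \eqref{eq:parts} it is a limit of gradients. Thus every finitely generated group has a free ergodic pmp action with vanishing reduced cohomology $\overline H{}^1(\Gamma,L^2_0(X))$. The Bernoulli shift has this property only when the first $\ell^2$-Betti number vanishes.
\end{remark}

\subsection{Prescribed circulations}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
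(a) Let $L$ be the ladder with $k+1$ rungs. It is connected and has $2k+2$ vertices and $3k+1$ edges, so its circulations form a $k$-dimensional space. Color the rungs with $1$, and color each rail alternately with $2$ and $3$. Let $\Gamma=(\Z/2\Z)^{*d}=\langle s_1,\dots,s_d\rangle$ act on $Y=V(L)$ as follows: $s_i$ swaps the ends of each edge of color $i$ and fixes all other vertices. This action is transitive.

Apply Corollary~\ref{cor:trees} to $\mu_Y$. We get an ergodic $d$-regular treeing whose integrable circulations are all forced. They are therefore the functions $b(y,s_i)$ with
\[
b(ys_i,s_i)=-b(y,s_i)\qquad\text{and}\qquad\sum_ib(y,s_i)=0 .
\]
The first condition gives $b(y,s_i)=0$ whenever $ys_i=y$. So these functions are exactly the circulations of $L$.

(b) Pick a random vertex $y$ of $\mcH$. Take the universal cover of its component, root it at a lift of $y$, and mark each vertex with its image. Call the resulting law $\mu$. The isomorphism class of a directed edge of the cover determines, and is determined by, its image in $E(\mcH)$. This identifies $\eta_\mu$ with the edge measure of $\mcH$, compatibly with reversal. So $\mu$ is unimodular, and its forced circulations are the lifts of the circulations of $\mcH$. Let $\mcT$ be given by Corollary~\ref{cor:trees}. The marks define a measure preserving covering map $\mcT\to\mcH$, and every integrable circulation of $\mcT$ is a lift.
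\end{proof}

The $2d$-regular tree marked with a balanced orientation is also unimodular. It has two classes of directed edges, which have equal measure and are exchanged by reversal. Its forced circulations are the multiples of the orientation. So Corollary~\ref{cor:trees} gives \cite[Theorem 1.2]{KT25} with $L^1$ in place of $L^2$. Theorem~\ref{thm:groups} for $\F_d$ and $p=1$ does the same for \cite[Theorem 1.3]{KT25}.

\subsection{Perfect matchings}

\begin{proof}[Proof of Theorem~\ref{thm:thornton}]
Let $\Gamma=\F_d$ with its standard generators, let $Y$ be a point, and let $\mcT$ be the realization of $\mu_Y$ given by Corollary~\ref{cor:trees}. It is the Schreier graphing of a free ergodic action.

Let $M$ be a measurable $r$-regular spanning subgraph of $\mcT$. Its indicator is a bounded symmetric edge function with $\partial\mathbf 1_M=r$, so it is forced. Thus whether an edge belongs to $M$ depends only on its generator. Each of the $d$ generators contributes $0$ or $2$ to every degree. Hence $r$ is even, and in particular $r\ne1$.
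\end{proof}

This graphing has no measurable proper edge coloring with $2d$ colors. So the upper bound $2d+1$ of Greb\'ik and Pikhurko \cite{GP20} is attained by a free action of $\F_d$. The same proof gives a free ergodic action of $\F_a*(\Z/2\Z)^{*b}$ with exactly $b$ measurable perfect matchings. The case $a=0$ is \cite[Theorem 1.4]{KT25}.

\section{The range of exponents}\label{sec:sharp}

In this section $\sigma=1$. To prove Theorem~\ref{thm:sharp} we push the divergence of a given function to infinity through sparser and sparser sets. This is a quantitative variant of routing along a one-ended spanning subforest; see \cite{CGMT21} for such forests. We use that every locally finite Borel graph has a Borel maximal independent set \cite{KST99}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\mcT$ be a treeing on $(X,\lambda)$ with all degrees at least $3$. Let $F$ be a Borel maximal set of undirected edges such that no two of them share a vertex or are joined by an edge. By maximality $F$ has positive measure. The measure $\lambda$ has no atoms, since the components are infinite. So it suffices to extend every bounded antisymmetric function $u$ on $F$ to a circulation lying in all $L^p$ with $p<1$. We set $u=0$ outside $F$.

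In $\mcT'=\mcT\setminus F$ all degrees are at least $2$, and no two vertices of degree $2$ are adjacent. Hence every ball of radius $2n$ in $\mcT'$ has at least $2^n$ vertices. Put $A_0=X$. For $n\ge1$ let $A_n$ be a Borel maximal set of vertices at pairwise $\mcT'$-distance more than $4n$. The balls of radius $2n$ around these vertices are disjoint, so $\lambda(A_n)\le2^{-n}$. By maximality there is a Borel map $\pi_n\colon X\to A_n$ that moves each vertex by at most $4n$ in $\mcT'$.

Put $g_0=\partial u$ and $g_n(a)=\sum_{\pi_n(x)=a}g_{n-1}(x)$. Then $g_n$ is supported on $A_n$, and $\|g_n\|_1\le\|g_0\|_1<\infty$. Let $f_n$ be the flow that sends the amount $g_{n-1}(x)$ along the $\mcT'$-path from $x$ to $\pi_n(x)$, for each $x\in A_{n-1}$. Then $\partial f_n=g_{n-1}-g_n$. Each path has at most $8n$ directed edges, counting both orientations. So mass transport gives
\[
\|f_n\|_1\le8n\|g_0\|_1,\qquad \eta(\operatorname{supp}f_n)\le8n\,2^{1-n}.
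\]
By the Borel--Cantelli lemma, almost every edge lies in only finitely many of the supports, and almost every vertex lies in only finitely many $A_n$. So $f=\sum_nf_n$ is well defined, it vanishes on $F$, and $\partial f=g_0$. For $0<p<1$, H\"older's inequality yields
\[
\int|f|^p\,d\eta\le\sum_n\int|f_n|^p\,d\eta\le\sum_n\|f_n\|_1^p\,\eta(\operatorname{supp}f_n)^{1-p}\le\|g_0\|_1^p\sum_n8n\,2^{(1-n)(1-p)}<\infty .
\]
Thus $u-f$ is the required circulation.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also fails for $p=\infty$, with closure taken in norm. Consider any free pmp action of $\Z^2$. For each $n$ choose a Borel family of disjoint copies of the box $[-n,n]^2$, of positive measure. Let the measures decrease so quickly that a positive measure of each family meets no larger box, and discard the boxes that do meet one. Let $\gamma$ be the sum of the unit counterclockwise flows around the $n$ concentric squares of each remaining box. It is a bounded circulation.

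In such a box, the flux of $\gamma$ through the $n$ upward edges to the right of the center is $n$. Through the $n$ upward edges to the left it is $-n$. A forced form $b$ has the same flux through both rows. The flux of a fixed $z_w$ through either row is bounded independently of $n$, since only circuits near the ends of the row contribute. Hence $\|\gamma-z_w-b\|_\infty\ge1$ for all $w$ and $b$.
\end{remark}

\section{Further directions}\label{sec:further}

\paragraph{Higher dimensions.} Kun and T\'oth also suggest looking for homological analogues of their question. The direct analogue of Theorem~\ref{thm:groups} is false in dimension two. The reason is a known spectral gap argument; compare \cite{BN20,LNP20}.

Let $\Gamma$ be a torsion-free cocompact lattice in $\mathrm{SL}_3(\mathbb Q_2)$. It acts freely and cocompactly on a contractible $2$-dimensional building. The quotient has $7$ edges and $7$ triangles per vertex, so its Euler characteristic is positive. Hence the second $\ell^2$-Betti number of $\Gamma$ is positive. Given a free pmp action on $X$, let $d_0,d_1$ be the coboundary maps on equivariant cochains with values in $L^2_0(X)$. The kernel of $d_1^*$ consists of the mean zero $L^2$ $2$-cycles. There are no $3$-cells, so the analogue would say that this kernel vanishes for some free action.

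The group $\Gamma$ has property (T), so its first cohomology vanishes in every unitary representation \cite{BHV08}. It follows that $d_1$ has closed range. Otherwise there would be unit vectors $c_n\perp\ker d_1$ with $d_1c_n\to0$, and they would define a nonzero cocycle orthogonal to all coboundaries in an ultrapower. So if $\ker d_1^*=0$, then $d_1^*$ is bounded below. This bound passes to $\ell^2(\Gamma)$, which is weakly contained in $L^2_0(X)$ because the action is free. That contradicts the positivity of the second $\ell^2$-Betti number. It would be interesting to know which groups do satisfy the higher analogues.

\paragraph{All exponents at once.} For trees the case $p=1$ of Theorem~\ref{thm:main} implies all the others. When there are cycles, our proof handles only countably many exponents with the same graphing.

\begin{question}
Can the graphing in Theorem~\ref{thm:main} be chosen independently of $p\in[1,\infty)$?
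\end{question}

\paragraph{The borderline of integrability.} Theorems~\ref{thm:k} and \ref{thm:sharp} locate the threshold exactly among the $L^p$ spaces. They leave finer scales undecided.

\begin{question}
Does every $3$-regular treeing carry a nonzero circulation in weak $L^1$?
\end{question}

\end{document}
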